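\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Global estimates for Monge-Amp\`ere type equations]
{A direct proof of the global estimates for the Dirichlet problem of
Monge-Amp\`ere type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the boundary localisation theorem and the global
$W^{2,p}$ and $C^{2,\alpha}$ estimates of Jiang, Liu, Lu and Sun for
Monge-Amp\`ere type equations under the condition A3w. It requires no
blow-up argument and no previous regularity theorem for the Monge-Amp\`ere
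equation or for optimal transport.
\end{abstract}
\maketitle

\section{Introduction}

We are concerned with elliptic solutions of
\begin{equation}\label{eq:problem}
 \det\left[D^2u-A(x,Du)\right]=f\quad\hbox{in }\Omega,\qquad
 u=\varphi\quad\hbox{on }\partial\Omega,
\end{equation}
when $A$ comes from a cost function of optimal transportation \cite{MTW}:
\[
 A(x,p)=c_{xx}(x,Y(x,p)),\qquad c_x(x,Y(x,p))=p.
\]
Ellipticity means that $W[u]=D^2u-A(x,Du)$ is positive definite. The
associated transport map is $T_u=Y(\cdot,Du)$.

For $A=0$, the global $C^{2,\alpha}$ estimate is due to Trudinger and Wang
\cite{TW}. Savin proved the localisation theorem for boundary sections
\cite{Sav1,Sav2} and used it to extend Caffarelli's $W^{2,p}$ estimate
\cite{Caf} to the boundary \cite{Sav3}. For general $A$, smooth data were
treated under A3w in \cite{JTY}, and H\"older continuous $f$ under the
strong condition A3s in \cite{HJL}. Jiang, Liu, Lu and Sun \cite{JLLS} have
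now obtained localisation and both global estimates under A3w. Their proof
passes to limits of normalised sections. At the boundary it invokes Savin's
results on the limiting problems. In the interior it relies on the
Alexandrov estimates of \cite{FKM}, a blow-up analysis of the cost by Li,
Wang and Wang (see \cite[Section 4]{JLLS}), the smooth theory of the second
boundary value problem, and the perturbation theorem of \cite{CF}.

Here we prove the same three theorems without these tools, by working with
the given solution throughout. Interior sections, strict convexity and
auxiliary Monge-Amp\`ere problems do not appear. The only regularity results
we quote are the Schauder estimates for uniformly elliptic linear and Bellman
equations, and they enter after $D^2u$ has been bounded.

\subsection{The a priori class}

Let $n\ge2$, let $\Omega\Subset U$ be a $C^3$ domain, and let the cost be
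smooth near $\overline U\times\overline V$, where $U,V\subset\R^n$ are
bounded and open. Our hypotheses are the following.
\begin{enumerate}
\item \textbf{(A1), (A2)} The maps $c_x(x,\cdot)$ and $c_y(\cdot,y)$ are
one-to-one, and $c_{xy}$ and $c_{xy}^{-1}$ are bounded.
\item \textbf{(A3w)} $A_{ij,p_kp_l}\xi_i\xi_j\eta_k\eta_l\ge0$ whenever
$\xi\cdot\eta=0$.
\item The domains $c_y(\Omega,y)$ are uniformly convex. Their boundaries,
and the datum $\varphi$ carried to them, are bounded in $C^3$ with
equicontinuous third derivatives, uniformly in $y$.
\item $T_u(\overline\Omega)$ lies in a fixed compact set $V_0\subset V$. If
$x\in\overline\Omega$ and $y_0,y_1\in V_0$, then $Y(x,p)$ is defined for all
$p$ within a fixed distance of the segment $[c_x(x,y_0),c_x(x,y_1)]$. We
call such $(x,p)$ \emph{admissible}. The derivatives of the cost and of the
inverse maps are uniformly bounded there.
\item $u\in C^2(\overline\Omega)$ is an elliptic solution of
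\eqref{eq:problem}, $\|u\|_{C^1(\overline\Omega)}\le M$, and
$0<\lambda\le f\le\Lambda$.
\end{enumerate}
The bounds and moduli in this list are denoted by $\mathcal D$. The class
contains that of \cite[Section 1.1]{JLLS}, where $u\in C^4(\Omega)$ is
also required.

\subsection{Main results}

Given a base point $z\in\overline\Omega$, put $y_0=T_u(z)$. The
\emph{canonical coordinates} $q=c_y(x,y_0)-c_y(z,y_0)$ map $\Omega$ onto a
uniformly convex domain $D$, with inverse $x=X(q)$. Set
\[
 v(q)=u(X(q))-u(z)-c(X(q),y_0)+c(z,y_0),\qquad K_h=\{q\in D:v(q)<h\}.
\]
When $z\in\partial\Omega$, we rotate so that $e_n$ is the inner normal of
$D$ at $0$, and write $d_h=\sup_{K_h}q_n$. The next three statements are
Theorems 1.1--1.3 of \cite{JLLS}. In each, $u$ belongs to the class above.

\begin{theorem}[Boundary localisation]\label{thm:1}
There exist $h_0,c,C>0$, determined by $n,\mathcal D,\lambda,\Lambda$, with
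the following property. For $z\in\partial\Omega$ and $0<h\le h_0$ we have
$c\sqrt h\le d_h\le C\sqrt h$, and some slide $S_hq=(q'-\nu_hq_n,q_n)$ with
$|\nu_h|\le C(1+|\log h|)$ satisfies
\[
 B_{c\sqrt h}\cap S_hD\subset S_hK_h\subset B_{C\sqrt h}\cap S_hD.
\]
\end{theorem}

\begin{theorem}[Global Sobolev estimate]\label{thm:2}
If $f\in C(\overline\Omega)$ and $1<p<\infty$, then
$\|u\|_{W^{2,p}(\Omega)}$ is bounded in terms of
$n,p,\mathcal D,\lambda,\Lambda$ and the modulus of continuity $\omega_f$
of $f$.
\end{theorem}

\begin{theorem}[Global H\"older estimate]\label{thm:3}
If $f\in C^\alpha(\overline\Omega)$ with $0<\alpha<1$, then
$\|u\|_{C^{2,\alpha}(\overline\Omega)}$ is bounded in terms of
$n,\alpha,\mathcal D,\lambda,\Lambda$ and $\|f\|_{C^\alpha(\overline\Omega)}$.
\end{theorem}

Theorem~\ref{thm:1} follows from one barrier, which tilts an affine minorant
of $v$ upwards in the normal direction. The idea of improving such minorants
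comes from the last section of \cite{Sav1}, where it is applied to a blow-up
limit inside an induction on the number of degenerate axes. We apply it to
$v$ itself. The result is a linear recurrence, as in Krylov's boundary
gradient estimate \cite{Kry}, which replaces both the limit and the
induction.

Theorem~\ref{thm:2} is proved in two steps. First, a maximum principle for
three collinear points carries the boundary growth of $v$ to the whole domain
and gives $C^{1,\beta}$ bounds for all $\beta<1$. Three-point functions go
back to Korevaar \cite{Kor} and Ishii and Lions \cite{IL}. The closest
earlier work is that of Hung, Liu and Trudinger \cite{HLT}, who use a
three-point maximum principle to obtain interior Hessian bounds for the
quadratic Hessian and Monge-Amp\`ere equations with Dini data. Our version is
global and allows for the matrix $A$, by using the barrier of
\cite[Lemma 2.1]{JTY} as a weight. Second, we estimate the set where $v$
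cannot be touched from above by a paraboloid of given opening, as in
\cite{Caf}. We obtain its decay from the divergence structure of the
Jacobian, with no covering argument.

For Theorem~\ref{thm:3}, the same maximum principle reduces the Hessian bound
to a bound for mixed derivatives at the boundary. We find the latter by an
iteration over thin strips, in the spirit of \cite[Section 5]{TW}. The
iteration starts at a scale so small that powers of $\sup|D^2u|$ in the error
terms are harmless.

Section~2 collects elementary facts about sections. Sections~3, 4 and~5
contain the proofs of Theorems~\ref{thm:1}, \ref{thm:2} and~\ref{thm:3}, in
that order.

\section{Preliminary estimates for sections}

The facts in this section, and the lower volume bound in
Lemma~\ref{lem:comp}, correspond to \cite[Lemmas 2.1--2.4]{JLLS} and, for
$A=0$, to results in \cite{TW,Sav1,Sav2}. We include short proofs. In
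Sections~2 and~3 the positive constants $c,C$ depend on
$n,\mathcal D,\lambda,\Lambda$ alone. For a symmetric matrix $B$ we write
$B[\xi,\eta]=\xi\cdot B\eta$ and $B[\xi]=B[\xi,\xi]$.

\subsection{The equation in canonical coordinates}

Let $\widehat A$ be generated by the cost
$\widehat c(q,y)=c(X(q),y)-c(X(q),y_0)$. The matrix $W[u](x)$ is the Hessian
of $u-c(\cdot,T_u(x))$ at its critical point $x$, so
$D^2v-\widehat A(q,Dv)=DX^TW[u]DX$. Under the substitution
$\widehat p=DX^T(p-c_x(X,y_0))$, the matrices $\widehat A$ and $DX^TA\,DX$
differ by a term affine in $p$, so A3w persists. Moreover
$\widehat c(\cdot,y_0)=0$ and $\widehat c_y(\cdot,y_0)$ is affine, so
$\widehat A$ and $\widehat A_p$ vanish at $\widehat p=0$.

Since $X$ and $X^{-1}$ have bounded derivatives, it suffices to prove our
estimates for $v$. We now write $x$ for $q$, drop the hats, and keep the
names $f,\lambda,\Lambda$ for the new density and its bounds. Thus, on
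$\overline D$,
\begin{equation}\label{eq:can}
 \begin{gathered}
 W:=D^2v-A(x,Dv)>0,\qquad\det W=f,\qquad |Dv|\le C,\\
 A(x,0)=A_p(x,0)=0,\qquad v(0)=0,\qquad Dv(0)=0.
 \end{gathered}
\end{equation}
In particular $D^2v\ge-CI$ and $|A(x,Dv)|\le C|Dv|^2$.

\begin{lemma}\label{lem:basic}
If $\{x\}\times[p,p+\eta]$ is admissible, then for all $\xi\in\R^n$
\begin{equation}\label{eq:A3w}
 \big(A(x,p+\eta)-A(x,p)-A_p(x,p)\cdot\eta\big)[\xi]
 \ge-C|\eta||\xi||\eta\cdot\xi|.
\end{equation}
The sets $K_h$ are convex, $v>0$ on $\overline D\setminus\{0\}$, and
$v(tx)\le Ctv(x)$ for $0\le t\le1$.
\end{lemma}
\begin{proof}
Split $\eta$ into its components parallel and orthogonal to $\xi$. In
$A_{ij,p_kp_l}\xi_i\xi_j\eta_k\eta_l$ the purely orthogonal term is
nonnegative, and the others are $O(|\eta||\xi||\eta\cdot\xi|)$. Taylor's
formula gives \eqref{eq:A3w}. With $p=0$ and $\eta=Dv$ we get
\begin{equation}\label{eq:dir}
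 0<W[\xi]\le v_{\xi\xi}+C|v_\xi|\qquad(|\xi|=1).
\end{equation}
So $v$ has no local maximum inside a segment, and $K_h$ is convex. The
function $F(t)=v(tx)$, $x\ne0$, satisfies $F'(0)=0$ and $F''>-C|F'|$. Hence
$F'>0$ on $(0,1]$ and $e^{Ct}F'$ increases. It follows that
$F(t)=t\int_0^1F'(ts)\,ds\le e^CtF(1)$.
\end{proof}

\subsection{Volume and quadratic separation}

Until the end of Section~3 the base point lies on the boundary and $h$ is
small. Near $0$ write $\partial D$ as $x_n=\rho(x')$, and put
$g(x')=v(x',\rho(x'))$. By hypothesis (3), $g$ is bounded in $C^3$ with a
fixed modulus of continuity for $D^3g$, and
\begin{equation}\label{eq:geom}
 |x|^2\le Cx_n\quad\hbox{in }\overline D,\qquad
 x_n+v(x)\le C|x|^2\quad\hbox{on }\partial D.
\end{equation}
Fix a point $P_h\in\overline K_h$ of height $d_h$. Note that
$K_h\subset B_{C\sqrt{d_h}}$.

\begin{lemma}\label{lem:Q}
We have $|K_h|\le Ch^{n/2}$ and $ch\le d_h\le C\sqrt h$, and
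\begin{equation}\label{eq:sep}
 v\ge c(|x|^2+x_n)\quad\hbox{on }\partial D.
\end{equation}
There is a quadratic form $Q=Q_h$ such that
\begin{equation}\label{eq:Q}
 \begin{gathered}
 \det D^2Q\ge ch^n|K_h|^{-2}\ge c,\qquad D^2Q\ge c(h/d_h)I,\\
 Q\le h,\qquad Q\le Cx_n,\qquad|DQ|^2\le Ch/d_h\qquad\hbox{in }K_h.
 \end{gathered}
\end{equation}
\end{lemma}
\begin{proof}
By John's lemma, $x^*+E\subset\overline K_h\subset x^*+nE$ for some
ellipsoid $E$ centred at $0$. Let $\widehat K$ be the convex hull of
$\overline K_h\cup(-\overline K_h)$. As $0\in\overline K_h$, we have
$E\subset\widehat K\subset2nE$. Define $Q$ by $\{Q\le h\}=2nE$.

The function $v-8n^2Q(\cdot-x^*)$ is nonnegative at $x^*$ and negative on
$x^*+\partial E$, so it has an interior maximum. At that point
$|v_i|\le Ch/l_i$ and $v_{ii}\le Ch/l_i^2$ along the axes of $E$, where the
$l_i$ are the semi-axes. By \eqref{eq:dir} and Hadamard's inequality,
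$\lambda\le\prod W_{ii}\le Ch^n\prod l_i^{-2}$. Thus
$|\widehat K|\le Ch^{n/2}$. Since $|E|\le|K_h|$ and
$E\subset B_{C\sqrt{d_h}}$, the first line of \eqref{eq:Q} follows.

Next let $\ell=p\cdot x'+sx_n$ satisfy $|\ell|\le h$ on $K_h$. For a small
fixed $a$ and any unit $e\in\R^{n-1}$, the boundary points over
$\pm a\sqrt h\,e$ lie in $\overline K_h$ and have height comparable to $h$.
In particular $d_h\ge ch$. Adding the values of $\ell$ at these points gives
$|s|\le C$. Evaluating $\ell$ at one of them, and then at $P_h$, gives
\begin{equation}\label{eq:lin}
 |p|\le C\sqrt h,\qquad|s|\le C\sqrt{h/d_h}.
\end{equation}
For $x\in K_h$, the Cauchy-Schwarz inequality lets us take
$\ell(y)=\frac12\sqrt{h/Q(x)}\,DQ(x)\cdot y$. This bounds $DQ(x)$, and $y=x$
gives $\sqrt{Q(x)}\le C(|x'|+x_n/\sqrt{d_h})\le C\sqrt{x_n}$. So
\eqref{eq:Q} holds.

By \eqref{eq:lin} and duality, $\widehat K$ contains the disc
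$\{x_n=0,\ |x'|\le c\sqrt h\}$. It contains the cone over this disc with
vertex $P_h$, so the volume bound gives $d_h\le C\sqrt h$.

Finally, for small $r>0$ take $h=2(g(re)+g(-re))$. Then $\widehat K$ contains
the disc and the boundary points over $\pm re$, so
$cr^3h^{(n-2)/2}\le|\widehat K|\le Ch^{n/2}$. Therefore
\[
 cr^3\le g(re)+g(-re)=r^2g_{ee}(0)+o(r^3),
\]
with a uniform error term. One small value of $r$ yields $D^2g(0)\ge cI$,
which proves \eqref{eq:sep} near $0$. Away from $0$ it follows from
$K_h\subset B_{Ch^{1/4}}$.
\end{proof}

\section{Boundary localisation}

The main point is the lower bound $d_h\ge c\sqrt h$. We trap $K_h$ between
level sets of two affine minorants of $v$ with opposite tangential slopes,
and control the gap between them by tilting the minorants. The lower volume
bound then forces $K_h$ to be tall.

\subsection{Tilting an affine minorant}

\begin{lemma}\label{lem:comp}
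The following holds for every sufficiently small $\delta>0$. Let $\chi$ be a
convex quadratic polynomial with
\[
 \chi\le v/2\ \hbox{ on }\partial K_h,\qquad
 |D\chi|\le\delta\sqrt{h/d_h}\ \hbox{ in }K_h,\qquad
 \det(D^2\chi+\delta D^2Q)>2^n\Lambda.
\]
Then $\chi+\delta hx_n/d_h\le v$ in $K_h$. Consequently
\begin{equation}\label{eq:lower}
 |K_h|\ge ch^{n/2},\qquad h/d_h\le Ch^{1/(n+1)}.
\end{equation}
\end{lemma}
\begin{proof}
Put $\psi=\chi+\delta(Q+hx_n/d_h)$. We have $Q+hx_n/d_h\le Cv$ on
$\partial K_h$: use $Q\le h$ where $v=h$, and $Q\le Cx_n$ with \eqref{eq:sep}
on $\partial D$. So $\psi\le v$ on $\partial K_h$. At an interior maximum of
$\psi-v$ we would have $Dv=D\psi$, and hence
$A(x,Dv)\le C\delta^2(h/d_h)I\le\frac12D^2\psi$ by \eqref{eq:Q}. This gives
$W\ge\frac12D^2\psi$ and $\det W>\Lambda$, which is false. Thus $\psi\le v$
in $K_h$.

For $\chi=0$ the conclusion contradicts $Dv(0)=0$. Hence
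$\det D^2Q\le C$, which is the volume bound. The other inequality follows,
since $|K_h|\le Cd_h^{(n+1)/2}$ by \eqref{eq:geom}.
\end{proof}

If $x\in D\setminus K_h$, then $v(tx)=h$ for some $t\in(0,1]$, and
$tx_n\le d_h$. Lemma~\ref{lem:basic} gives $hx_n/d_h\le h/t\le Cv(x)$. We fix
$\delta<1$ so that Lemma~\ref{lem:comp} applies and
\begin{equation}\label{eq:outside}
 \delta hx_n/d_h\le v/2\quad\hbox{in }D\setminus K_h.
\end{equation}

\begin{lemma}\label{lem:tilt}
There are $N\ge2$ and $\eps_0,h_0>0$ with the following property. Let
$0<t\le h\le h_0$, and let $\ell=p\cdot x'+sx_n$ satisfy
\[
 |p|\le\eps_0\sqrt t,\qquad\ell\le v+t\ \hbox{ in }D,\qquad
 -2Nh\le\inf_{K_h}\ell\le-Nh.
\]
Then $\ell/8+\delta hx_n/d_h\le v+t/64$ in $D$.
\end{lemma}
\begin{proof}
Outside $K_h$ we have $\ell\le2v$, and \eqref{eq:outside} gives the claim.
In $K_h$ it suffices to apply Lemma~\ref{lem:comp} to
\[
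 \chi=\frac18\Big(\ell+\frac{\ell^2}m\Big)-\frac t{64},\qquad
 m=-\inf_{K_h}\ell.
\]
Since $m^2\le\max_{\{Q\le h\}}\ell^2=2h(D^2Q)^{-1}[D\ell]$,
\[
 \det(D^2\chi+\delta D^2Q)
 =\delta^n\det D^2Q\,\Big(1+\frac{(D^2Q)^{-1}[D\ell]}{4m\delta}\Big)
 \ge c\delta^{n-1}N.
\]
Fix $N$ so that this exceeds $2^n\Lambda$.

On $\overline K_h$ we have $-m\le\ell\le2h\le m$. Hence $|D\chi|\le|D\ell|$
and $\chi\le\ell^+/4-t/64$ there. The value of $\ell$ at $P_h$ shows that
$|s|d_h\le2Nh+C\eps_0\sqrt{hd_h}$, so
\[
 |D\ell|\le C\big(\eps_0+N\sqrt{h/d_h}\big)\sqrt{h/d_h}.
\]
Where $v=h$ we have $\chi\le h/2$. On $\partial K_h\cap\partial D$, by
\eqref{eq:sep},
\[
 \chi\le\tfrac14\eps_0\sqrt t\,|x'|-\tfrac t{64}+|s|x_n
 \le\eps_0^2|x'|^2+|s|x_n\le C(\eps_0^2+|D\ell|)v.
\]
In view of \eqref{eq:lower}, the first two hypotheses of
Lemma~\ref{lem:comp} hold once $\eps_0$ and $h_0$ are small.
\end{proof}

\subsection{The recurrence and the slides}

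Call the heights $2^{-j}h_0$, $j\ge0$, \emph{dyadic}, and write
$P_t=d_t(\mu_t,1)$.

\begin{lemma}\label{lem:height}
For dyadic $t$ we have $d_t\ge c\sqrt t$, and $|x'-\mu_tx_n|\le C\sqrt t$
in $K_t$.
\end{lemma}
\begin{proof}
Let $0<\eps\le\eps_0$. For a unit vector $e\in\R^{n-1}$, let $\beta_e(t)$ be
the least number for which
\[
 \ell_{e,t}(x):=\eps\sqrt t\,e\cdot x'-\beta_e(t)x_n\le v(x)+t
 \quad\hbox{in }D.
\]
As $\eps\sqrt t\,|x'|-t\le\eps^2|x'|^2\le C\eps^2x_n$, we have
$\beta_e(t)\le C\eps^2$. Put
\[
 Z(t)=\frac{\beta_e(t)+\beta_{-e}(t)}{\sqrt t},\qquad
 \ell_\pm=\ell_{\pm e,t}-(N+2)\frac{tx_n}{d_t}.
\]
Then $\ell_\pm\le v+t$ and $\ell_\pm(P_t)\le-Nt$. Also
$\ell_\pm\ge-C(\sqrt t+\eps^2+t/d_t)$ in $D$. By \eqref{eq:lower} we can fix
$\eps$ and $t_0$ so that $\inf_D\ell_\pm>-Nh_0$ for $t\le t_0$.

For such $t$, let $h_\pm$ be the largest dyadic $h$ with
$\inf_{K_h}\ell_\pm\le-Nh$. Then $t\le h_\pm<h_0$. By maximality,
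$\ell_\pm\ge-2Nh$ on $K_{2h}\supset K_h$ for all dyadic $h\in[h_\pm,h_0)$.
Lemma~\ref{lem:tilt} therefore applies to $\ell_\pm$ at height $h_\pm$, and
gives
\[
 \beta_{\pm e}(t/64)\le\frac18\Big(\beta_{\pm e}(t)+(N+2)\frac t{d_t}\Big)
 -\delta\frac{h_\pm}{d_{h_\pm}}.
\]
For $h=\max(h_+,h_-)$ we have
$-4Nh\le(\ell_++\ell_-)(P_h)\le-Z(t)\sqrt t\,d_h$, that is,
$h/d_h\ge Z(t)\sqrt t/(4N)$. Adding the inequalities for the two signs, we
obtain
\begin{equation}\label{eq:rec}
 Z(t/64)\le\Big(1-\frac{2\delta}N\Big)Z(t)+C\frac{\sqrt t}{d_t}
 \qquad(t\le t_0).
\end{equation}

Let $m(t)$ be the maximum of $\sqrt h/d_h$ over dyadic $h\ge t$. We have
$m\ge c$, and $Z(t)\le C$ for $t>t_0$. By \eqref{eq:rec} and induction,
$Z(t)\le Cm(t)$ for all dyadic $t$. On $K_t$ both $\ell_{e,t}$ and
$\ell_{-e,t}$ are at most $2t$, and their sum is $-Z(t)\sqrt t\,x_n$. As
$t\le m(t)\sqrt t\,d_t$, it follows that $|\ell_{e,t}|\le Cm(t)\sqrt t\,d_t$
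on $K_t$. Now
$\eps\sqrt t\,e\cdot(x'-\mu_tx_n)=\ell_{e,t}(x)-\ell_{e,t}(P_t)x_n/d_t$, and
$e$ is arbitrary. Hence
\begin{equation}\label{eq:width}
 |x'-\mu_tx_n|\le Cm(t)d_t\quad\hbox{in }K_t.
\end{equation}
If the maximum defining $m(t)$ is attained at $h$, then
$m(t)=m(h)=\sqrt h/d_h$. At this height \eqref{eq:lower} and \eqref{eq:width}
give $ch^{n/2}\le|K_h|\le Ch^{(n-1)/2}d_h$. So $m(t)\le C$, and both
assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Taking $x=P_{t/2}$ in Lemma~\ref{lem:height} gives
$|\mu_{t/2}-\mu_t|\le C$, whence $|\mu_t|\le C(1+|\log t|)$. Given $h$, choose
the dyadic $t$ with $t<h\le2t$ and set $\nu_h=\mu_t$. The bounds on $d_h$ and
the outer inclusion follow from $K_t\subset K_h\subset K_{2t}$.

Let $x\in D$ and $|S_hx|<c_1\sqrt h$, with $c_1$ so small that
$x_n\le d_t/2$. The ray from $P_t$ through $x$ leaves $D$ at a point $y$ with
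$0\le y_n\le x_n$. Since $S_hP_t=d_te_n$, we have $|S_hy|\le2c_1\sqrt h$.
Thus $|y|\le C\sqrt h\,|\log h|$, and $y_n\le Ch|\log h|^2$ by
\eqref{eq:geom}. This improves the first bound to
\[
 |y|\le|S_hy|+|\nu_h|y_n\le2c_1\sqrt h+Ch|\log h|^3.
\]
After decreasing $c_1$ and $h_0$ we get $v(y)\le C|y|^2<t$. So $y$ and $P_t$
lie in the convex set $\overline K_t$, and $v(x)\le t<h$.
\end{proof}

\section{The global Sobolev estimate}

From now on $f$ is continuous, and constants may depend on $\omega_f$ and on
the exponents under discussion. We fix one system of canonical coordinates
and write
\[
 R(z,x)=v(x)-v(z)-Dv(z)\cdot(x-z).
\]
Let $v^z$ be the canonical function based at a point $z\in\partial D$, and
let $x^z$ be the coordinates of $x$ in that system. Then $|x^z|\le C|x-z|$,
and $v(x)-v^z(x^z)$ is bounded in $C^2$. Hence
\begin{equation}\label{eq:transfer}
 R(z,x)\le v^z(x^z)+C|x-z|^2.
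\end{equation}

\subsection{A three-point maximum principle}

\begin{proposition}\label{prop:max}
Let $0<\eps\le1/4$ and $B\ge1$. Suppose that $R(z,x)\le B|x-z|^{2-2\eps}$ for
all $z\in\partial D$ and $x\in\overline D$. Then
\begin{equation}\label{eq:second}
 v(x+\xi)+v(x-\xi)-2v(x)\le C_*B|\xi|^{2-2\eps}\qquad(x\pm\xi\in\overline D),
\end{equation}
where $C_*$ depends on $n,\mathcal D,\lambda,\Lambda,\eps,\omega_f$. If
$f\in C^\alpha$, then $C_*$ can be chosen in terms of
$n,\mathcal D,\lambda,\Lambda,\alpha,\|f\|_{C^\alpha}$, independently of
$\eps$.
\end{proposition}

The mechanism is easiest to see for $A=0$, where one may take $N=0$ below. At
an extremal triple on a line of direction $e$, the Hessian at the middle point
dominates a block diagonal matrix. Its blocks are a number $2k$ in the
direction $e$ and the average of the endpoint Hessians on $e^\perp$. At the
endpoints, $v_{ee}$ is on average smaller than $2k$ by a definite factor. So
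$f$ must be larger at the middle point than at one of the endpoints, and the
points cannot be close.

\begin{proof}
Set $\alpha=0$ if $f$ is merely continuous. Define
\[
 G(s)=\int_0^sr^{-\eps}\exp(-r^{\alpha/4})\,dr,\qquad
 \phi=N(\kappa|x|^2-v).
\]
Here $\kappa>0$ is fixed so small that $\{x\}\times[Dv(x),2\kappa x]$ is
admissible and $|A(x,2\kappa x)|\le\kappa$ in $\overline D$. The constant
$N\ge1$ is chosen in Step~3, in terms of $n,\mathcal D,\lambda,\Lambda$. Until
then $C$ is independent of $N$. Throughout, $C$ is independent of $\eps$
and $B$.

A \emph{triple} consists of distinct $x_1,x_2\in\overline D$ and
$x_0=t_1x_1+t_2x_2$, where $t_i>0$ and $t_1+t_2=1$. Sums and products in this
proof run over $i=1,2$. Put $\xi_i=x_i-x_0$ and write $\xi_1=ae$,
$\xi_2=-be$, $l=a+b$, with $|e|=1$ and $a,b>0$. Let
\[
 \mathcal Cv=\sum t_iv(x_i)-v(x_0),\qquad
 \sigma=\mathcal C|x|^2=\sum t_i|\xi_i|^2=ab,\qquad
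 \Gamma=\sup\frac{\mathcal Cv}{G(\sigma e^{-\phi(x_0)})}.
\]
It suffices to prove $\Gamma\le C_*B$, and we may assume $\Gamma>0$. As
$v\in C^2(\overline D)$, the quotient tends to $0$ with $\sigma$. So the
supremum is attained at some triple, which we fix. With
$s_0=\sigma e^{-\phi(x_0)}$ put
\[
 k=\Gamma G'(s_0)e^{-\phi(x_0)},\qquad
 \gamma=-\frac{s_0G''(s_0)}{G'(s_0)}=\eps+\frac\alpha4s_0^{\alpha/4}.
\]
Since $\sigma\le l^2$, we have
\begin{equation}\label{eq:Gamma}
 \Gamma\le C_Nkl^{2\eps}.
\end{equation}
Let $\tilde v$ be $v-k|x|^2$ minus an affine function, chosen so that
$\tilde v(x_1)=\tilde v(x_2)=0$. By the concavity of $G$, any other triple,
marked by primes, satisfies
\begin{equation}\label{eq:star}
 \mathcal C'\tilde v-\mathcal C\tilde v
 \le k\sigma'\big(e^{\phi(x_0)-\phi(x_0')}-1\big).
\end{equation}

\emph{Step 1: moving an endpoint along the line.}
Replace $x_1$ by $x_1+se$, keeping $x_0$ and $x_2$. Then
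$\sigma'=\sigma+bs$, and expanding $G$ to second order gives
\begin{equation}\label{eq:slide}
 t_1'\,\tilde v(x_1+se)\le-\frac{k\gamma}{2\sigma}b^2s^2+o(s^2).
\end{equation}
Small negative $s$ are always allowed, so $\tilde v_e(x_1)\ge0$ and
\[
 R(x_1,x_2)=kl^2+l\tilde v_e(x_1)\ge kl^2.
\]
If $x_1\in\partial D$, this gives $kl^{2\eps}\le B$, and \eqref{eq:Gamma}
finishes the proof. The same holds for $x_2$. We may thus assume that all
three points are interior. Since $R(x_1,x_2)\le Cl$, we also have
\begin{equation}\label{eq:kl}
 kl\le C.
\end{equation}
By \eqref{eq:Gamma} we may assume that $k$ is large in terms of $N$. Then
$Nl$ and $N/k$ are as small as we wish. From \eqref{eq:slide} and its analogue
at $x_2$,
\begin{equation}\label{eq:ends}
 \tilde v_e(x_1)=\tilde v_e(x_2)=0,\qquad
 \sum t_i\tilde v_{ee}(x_i)\le-k\gamma\frac{a^2+b^2}\sigma
 \le-\frac{k\gamma l^2}{2\sigma}.
\end{equation}

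\emph{Step 2: moving the whole triple.}
Let $p_j,A_j,W_j$ be the values of $Dv$, $A(\cdot,Dv)$, $W$ at $x_j$, and let
$\zeta=D\phi(x_0)=N(2\kappa x_0-p_0)$. Varying $x_i$ in \eqref{eq:star} with
the weights fixed gives $D\tilde v(x_i)=D\tilde v(x_0)-k\sigma\zeta$ for
$i=1,2$. As $\sigma\le l|\xi_i|$, this yields
\begin{equation}\label{eq:first}
 p_i-p_0=2k\xi_i-k\sigma\zeta,\qquad|p_i-p_0|+|A_i-A_0|\le Ck|\xi_i|.
\end{equation}
Here we used that $[x_0,x_i]\times[p_0,p_i]$ is admissible, because $l$ is
small. The gradients of $\tilde v$ at $x_1$ and $x_2$ are equal and orthogonal
to $e$. By changing the affine function we may assume that they vanish.

For $y\in\R^n$ and $s\in\R$ put
\[
 \tau=\zeta\cdot y,\qquad z_0=y+se,\qquad z_i=y+\tau\xi_i\quad(i=1,2).
\]
For small $r$ the points $x_j+rz_j$ form a triple, with
$\sigma'=\sigma+r\dot\sigma+O(r^2)$ and $\dot\sigma=2\tau\sigma+(a-b)s$. Since
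$\tilde v$ and $D\tilde v$ vanish at the endpoints, the change of the weights
does not affect the terms of order $r^2$ in \eqref{eq:star}. These terms give
\[
 \sum t_iD^2\tilde v(x_i)[z_i]-D^2\tilde v(x_0)[z_0]
 \le k\sigma\big((\zeta\cdot z_0)^2-D^2\phi(x_0)[z_0]\big)
 -2k\dot\sigma\,\zeta\cdot z_0.
\]
Set $H=2kI-A_0$, $\mu=H[e]$ and $\mathcal B=N(2\kappa I-A_0)$. Then
\begin{gather*}
 D^2\tilde v(x_j)=W_j+(A_j-A_0)-H,\qquad D^2\phi(x_0)=\mathcal B-NW_0,\\
 H[z_0]-\sum t_iH[z_i]=2sH[e,y]+\mu s^2-\mu\sigma\tau^2.
\end{gather*}
Substituting, and collecting powers of $s$ outside the terms in $W_j$, we
find
\begin{equation}\label{eq:matrix}
 \sum t_iW_i[z_i]+\mathcal Q(y)+2s\mathcal N(y)+\mu's^2
 \le(1+Nk\sigma)W_0[y+se],
\end{equation}
where, with $\zeta_e=\zeta\cdot e$,
\begin{align*}
 \mathcal Q(y)&=\sum t_i(A_i-A_0)[z_i]+(3k-\mu)\sigma\tau^2
   +k\sigma\mathcal B[y],\\
 \mathcal N(y)&=H[e,y]+k(a-b)\tau+k\sigma(\zeta_e\tau+\mathcal B[e,y]),\\
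 \mu'&=\mu+2k(a-b)\zeta_e+k\sigma(\mathcal B[e]-\zeta_e^2).
\end{align*}
We have $|\zeta|+|\mathcal B|\le CN$, and $Nk\sigma\le C$ by \eqref{eq:kl}.
Therefore
\[
 |\mu-2k|\le C,\qquad|\mu'-\mu|\le CNkl,\qquad
 |\mathcal N(y)-2ke\cdot y|\le C(|y|+|\tau|).
\]
In particular $\mu'>0$ and $\mathcal N(e)>0$. So $\Pi=\ker\mathcal N$ is a
hyperplane transverse to $e$, and
\begin{equation}\label{eq:Pi}
 k|e\cdot y|\le C(|y|+|\tau|)\qquad(y\in\Pi).
\end{equation}

\emph{Step 3: $\mathcal Q\ge0$ on $\Pi$.}
Let $y\in\Pi$. By \eqref{eq:kl}, \eqref{eq:first} and \eqref{eq:Pi},
$|(p_i-p_0)\cdot y|\le C|\xi_i|(|y|+|\tau|)$. With $A_x$ and $A_p$ evaluated
at $(x_0,p_0)$, Taylor's formula and \eqref{eq:A3w} now give
\begin{align*}
 A_i-A(x_0,p_i)&=A_x\cdot\xi_i+O(k|\xi_i|^2),\\
 (A(x_0,p_i)-A_0)[y]&\ge(A_p\cdot(p_i-p_0))[y]-Ck|\xi_i|^2|y|(|y|+|\tau|).
\end{align*}
Replacing $y$ by $z_i$ changes $(A_i-A_0)[y]$ by at most
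$C|\xi_i|^2(k|y||\tau|+\tau^2)$. We sum these estimates, using
$\sum t_i\xi_i=0$ and $\sum t_i(p_i-p_0)=-k\sigma\zeta$. For large $k$ the
result is
\[
 \mathcal Q(y)\ge k\sigma\Big((\mathcal B-A_p\cdot\zeta)[y]
 +\tfrac12\tau^2-C|y|(|y|+|\tau|)\Big).
\]
A second use of \eqref{eq:A3w}, with $\eta=\zeta/N$, shows that
\[
 (\mathcal B-A_p\cdot\zeta)[y]
 \ge N\big(2\kappa I-A(x_0,2\kappa x_0)\big)[y]-C|y||\tau|
 \ge N\kappa|y|^2-C|y||\tau|.
\]
Thus $\mathcal Q(y)\ge k\sigma(N\kappa-C)|y|^2$. Fix $N$ so that this is
nonnegative.

\emph{Step 4: determinants.}
Choose a basis of $\Pi$ which together with $e$ has determinant $\pm1$. Let
$M_i$ be the matrix of the form $y\mapsto W_i[z_i]$ in this basis. Since
$z_i-y$ is parallel to $e$, the corresponding vectors $z_i$ together with $e$
also have determinant $\pm1$. Fischer's inequality for positive block matrices
gives $f(x_i)\le W_i[e]\det M_i$. On $\Pi\times\R$ the left side of
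\eqref{eq:matrix} dominates the form with diagonal blocks $\sum t_iM_i$ and
$\mu'$. By the concavity of $\log\det$ and of $\log$,
\[
 (1+Nk\sigma)^nf(x_0)\ge\mu'\prod(\det M_i)^{t_i}
 \ge\frac{\mu'\prod f(x_i)^{t_i}}{\sum t_iW_i[e]}.
\]
As $k\sigma\le Cl$, this implies
$\sum t_iW_i[e]\ge\mu-Ck(l+\omega_f(l))$. On the other hand, \eqref{eq:ends}
and \eqref{eq:first} give $\sum t_iW_i[e]\le\mu+Ckl-k\gamma l^2/(2\sigma)$.
Using $\sigma\le l^2$, we conclude that
\[
 \eps+c\alpha l^{\alpha/2}\le\gamma l^2/\sigma\le C(l+\omega_f(l)).
\]
This bounds $l$ from below, independently of $\eps$ when $f\in C^\alpha$.
Then \eqref{eq:kl} bounds $k$, and \eqref{eq:Gamma} bounds $\Gamma$.
\end{proof}

\begin{lemma}\label{lem:C1}
For each $\eps\in(0,1/4]$, \eqref{eq:second} holds with $B=C_\eps$. Moreover
$\|v\|_{C^{1,\beta}(\overline D)}\le C_\beta$ for every $\beta<1$.
\end{lemma}
\begin{proof}
The inner inclusion of Theorem~\ref{thm:1}, with $h=|x|^{2-2\eps}$ for small
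$|x|$, gives $v^z(x)\le C_\eps|x|^{2-2\eps}$. By \eqref{eq:transfer},
Proposition~\ref{prop:max} applies. Together with $D^2v\ge-CI$, it bounds the
second differences of $v$ in absolute value. Summing them over dyadic steps
along a segment gives $|R(x,y)|\le C|x-y|^{2-2\eps}$ for all
$x,y\in\overline D$. Hence the tangent planes at $x$ and $y$ differ by at most
$C|x-y|^{2-2\eps}$ on $D\cap B_{|x-y|}(x)$. This set contains a ball of radius
$c|x-y|$, so $|Dv(x)-Dv(y)|\le C|x-y|^{1-2\eps}$.
\end{proof}

\subsection{Semiconcave envelopes}

Fix the exponent $p>1$. For large $k$, define $v_k$ by requiring
$v_k-k|x|^2$ to be the concave envelope of $v-k|x|^2$ on $\overline D$.
Equivalently,
\begin{equation}\label{eq:env}
 v_k(x)=\max\sum t_i\big(v(x_i)-k|x_i-x|^2\big),
\end{equation}
over finite convex combinations $x=\sum t_ix_i$ with $x_i\in\overline D$ and
$t_i>0$. Thus $v\le v_{4k}\le v_k$, and $v_k=v$ as soon as
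$2k\ge\sup|D^2v|$. Off the set $E_k=\{x\in D:v_k>v\}$ we have $D^2v\le2kI$,
so our task is to estimate $|E_k|$. The Hessian of an envelope is bounded
below by translating its contact points, a device familiar from \cite{ALL}.

\begin{lemma}\label{lem:env}
There is $C_1$ such that the following holds on the convex set
$O_k=\{x\in D:\dist(x,\partial D)>r_k\}$, where $r_k=C_1k^{-2(n+p)}$. The
function $v_k$ is $C^{1,1}$, with
\[
 -CI\le D^2v_k\le2kI,\qquad|Dv_k-Dv|\le Ck^{-n-p}.
\]
Almost everywhere in $E_k\cap O_k$, the number $2k$ is an eigenvalue of
$D^2v_k$. At almost every $x\in O_k$ there is a matrix $\overline W$ with
\begin{equation}\label{eq:Wbar}
 \begin{gathered}
 D^2v_k-A(x,Dv)\ge\overline W-Ck^{-n-p}I,\\
 \overline W\ge ck^{1-n}I,\qquad\det\overline W\ge f(x)-\omega_f(r_k).
 \end{gathered}
\end{equation}
\end{lemma}
\begin{proof}
Take $x\in D$ and an optimal combination in \eqref{eq:env}. An affine function
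supporting the concave envelope at $x$ lies above $v-k|\cdot|^2$ and touches
it at every $x_i$. Comparing at the midpoint of $x_i$ and $x_j$, and using
Lemma~\ref{lem:C1}, we get $k|x_i-x_j|^2\le C|x_i-x_j|^{2-2\eps}$. With
$\eps=1/(4(n+p))$ this gives $|x_i-x|\le r_k$ for a suitable $C_1$.

If $x\in O_k$, the $x_i$ are therefore interior. By \eqref{eq:env},
\[
 v_k(x+y)\ge\sum t_i\big(v(x_i+y)-k|x_i-x|^2\big)
\]
for small $y$, with equality at $y=0$. Hence $v_k+C|x|^2$ is convex in $O_k$.
Being also semiconcave, $v_k$ is $C^{1,1}$ there. The same inequality shows
that $Dv_k(x)=\sum t_iDv(x_i)$, and that $D^2v_k(x)\ge\sum t_iD^2v(x_i)$
wherever $v_k$ is twice differentiable.

As $Dv\in C^{1/2}$, the values of $Dv$ and of $A(\cdot,Dv)$ at $x_i$ and at
$x$ differ by at most $Ck^{-n-p}$. This proves the gradient bound, and the
first line of \eqref{eq:Wbar} with $\overline W=\sum t_iW(x_i)$. At the contact
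points $D^2v\le2kI$, so the equation gives $W(x_i)\ge ck^{1-n}I$. The bound on
$\det\overline W$ follows from the concavity of $\det^{1/n}$. Finally, if
$x\in E_k$, the $x_i$ do not all coincide, and $v_k-k|\cdot|^2$ is affine on an
open segment through $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
If $w\in C^{1,1}$ and $Dw$ is close to $Dv$, then $T_w=Y(\cdot,Dw)$ satisfies
$c_{xy}DT_w=W[w]$. Thus, up to a fixed sign, $\det DT_w$ equals
\[
 J[w]=\frac{\det W[w]}{|\det c_{xy}(x,T_w)|}.
\]
Note that $c\le J[v]\le C$. Take $w=\frac12(v_k+v_{4k})$ on $O_k$. Then
$W[w]=\frac12(M+M')$, where
\[
 M=D^2v_k-A(x,Dw),\qquad M'=D^2v_{4k}-A(x,Dw).
\]
By Lemma~\ref{lem:env}, $|A(x,Dw)-A(x,Dv)|\le Ck^{-n-p}$. So \eqref{eq:Wbar}
shows that $M$ and $M'$ are positive definite, with determinants at least
$(1-o(1))f(x)$. Here $o(1)\to0$ as $k\to\infty$, at a rate fixed by the data.
If $\theta_j$ are the eigenvalues of $M^{-1}M'$, then
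\[
 \det W[w]=\sqrt{\det M\det M'}\,\prod_{j=1}^n
 \frac{1+\theta_j}{2\sqrt{\theta_j}},
\]
and every factor in the product is at least $1$. Almost everywhere in
$E_{4k}\cap O_k$, the matrix $M'$ has an eigenvalue above $7k$, while
$M\le3kI$. There some $\theta_j\ge2$, and the product is at least
$3/\sqrt8>1$. Off $E_k$ we have $w=v$, hence $J[w]=J[v]$ almost everywhere.
Altogether,
\begin{equation}\label{eq:gain}
 c|E_{4k}\cap O_k|\le o(1)|E_k|+\int_{O_k}(J[w]-J[v]).
\end{equation}

The integral is a boundary term. Indeed, if $F_0,F_1$ are $L$-Lipschitz maps
from a bounded convex domain $O$ to $\R^n$, then
\[
 \Big|\int_O(\det DF_1-\det DF_0)\Big|
 \le C_nL^{n-1}\mathcal H^{n-1}(\partial O)\sup_O|F_1-F_0|.
\]
For smooth maps, differentiate along $(1-t)F_0+tF_1$ and integrate by parts,
the cofactor matrix being divergence free. The general case follows by
mollification. Apply this on $O_k$ to the transport maps of consecutive terms
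of the sequence $w,v_{4k},v_{16k},\dots$, which is eventually equal to $v$. By
Lemma~\ref{lem:env},
\[
 \Big|\int_{O_k}(J[w]-J[v])\Big|
 \le C\sum_{j\ge0}(4^jk)^{n-1}(4^jk)^{-n-p}\le Ck^{-p-1}.
\]
Since $|D\setminus O_k|\le Cr_k$, \eqref{eq:gain} now gives
\[
 (4k)^{p+1}|E_{4k}|\le\tfrac12k^{p+1}|E_k|+C\qquad(k\ge k_0),
\]
with $k_0$ fixed by the data. Iterating, $|E_k|\le Ck^{-p-1}$. As
$-CI\le D^2v\le2kI$ off $E_k$, we obtain $\|D^2v\|_{L^p(D)}\le C$.
\end{proof}

\section{The global H\"older estimate}

Let $f\in C^\alpha$, and put $\mathcal K=1+\sup_\Omega|D^2u|$. This number is
finite, but our constants are not allowed to depend on it. We show that
$\mathcal K\le C\mathcal K^{1/2}$. The equation is then uniformly elliptic,
and the classical theory applies.

\subsection{Quadratic growth at the boundary}

Take a boundary base point. Flatten the boundary by
$\Phi(x)=(x',x_n+\rho(x'))$, and put $w=v\circ\Phi-g(x')$ on a cylinder
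$\{|x'|\le2r_1,\ 0\le x_n\le r_1\}$ of fixed size. Then $w=0$ on $\{x_n=0\}$,
and
\[
 \widehat W:=D\Phi^T(W\circ\Phi)D\Phi=D^2w+b(x),\qquad
 \det\widehat W=f\circ\Phi.
\]
Here $b=D^2g-v_nD^2\rho-D\Phi^TA\,D\Phi$, with $v_n$ and $A(\cdot,Dv)$
evaluated at $\Phi(x)$. Its Lipschitz constant is at most $C\mathcal K$. Write
$\delta_\xi w=w(\cdot+\xi)-w$. Subtracting the equations at $x+\xi$ and $x$
gives
\begin{equation}\label{eq:diff}
 \begin{gathered}
 a^{ij}(\delta_\xi w)_{ij}=\delta_\xi\log(f\circ\Phi)-a^{ij}\delta_\xi b_{ij},\\
 (a^{ij})=\int_0^1(\widehat W+t\delta_\xi\widehat W)^{-1}dt,\qquad
 c\mathcal K^{-1}I\le(a^{ij})\le C\mathcal K^{n-1}I.
 \end{gathered}
\end{equation}

\begin{lemma}\label{lem:quad}
For every boundary base point, $v(x)\le C\mathcal K^{1/2}|x|^2$ in $D$.
\end{lemma}
\begin{proof}
For small $r>0$ let
\[
 \Theta(r)=r^{-1}\sup\{|D_{x'}w(x)|:|x'|\le r_1+4\sqrt r,\ 0\le x_n\le r\}.
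\]
Since $D_{x'}w=0$ on $\{x_n=0\}$, we have $\Theta(r)\le C\mathcal K$. By
Lemma~\ref{lem:C1} we also have $\Theta(r)\le C_\beta r^{\beta-1}$.

Let $|y'|\le r_1+4\sqrt{r/2}$, and let $\xi=r^{1+\alpha/2}e$ for a unit vector
$e\perp e_n$. In the cylinder $\{|x'-y'|\le\sqrt r,\ 0\le x_n\le r\}$ the
quotient $w^\xi=\delta_\xi w/|\xi|$ satisfies
\[
 |w^\xi|\le r\Theta(r),\qquad
 |a^{ij}w^\xi_{ij}|\le C\mathcal K^n|\xi|^{\alpha-1},
\]
and it vanishes on the bottom. For large $C_2$ the maximum principle gives
\[
 |w^\xi|\le\Theta(r)\big(x_n+|x'-y'|^2\big)
 +C_2\mathcal K^{n+1}|\xi|^{\alpha-1}x_n(r-x_n).
\]
Indeed this holds on the boundary of the cylinder, and $a^{ij}\partial_{ij}$
of the right side is at most
$C\mathcal K^n-cC_2\mathcal K^n|\xi|^{\alpha-1}$. Take $x'=y'$ and
$x_n\le r/2$. Since $|w_e-w^\xi|\le C\mathcal K|\xi|$ and
$r|\xi|^{\alpha-1}\le r^{\alpha/2}$, we get
\[
 \Theta(r/2)\le\Theta(r)+C\mathcal K^{n+1}r^{\alpha/2}.
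\]
Start the iteration at $r_0=c\mathcal K^{-2(n+1)/\alpha}$, so that the errors
have bounded sum. With $1-\beta=\alpha/(8(n+1))$ we have
$\Theta(r)\le C\mathcal K^{1/4}$ for $r\ge r_0$, and hence for all small $r$.
Thus, in a fixed neighbourhood of $0$,
\[
 |w(x',t)-w(0,t)|\le C\mathcal K^{1/4}|x'|t.
\]

It remains to bound $w(0,t)$ for small $t$. Let $h=C_3t^2$ with $C_3$ large.
By Theorem~\ref{thm:1}, the point $\Phi^{-1}(P_h)$ has height at least
$c\sqrt h-Ch|\log h|^2\ge t$. So the segment $[0,P_h]$ contains a point
$\Phi(y',t)$, and $g(y')+w(y',t)\le h$. By \eqref{eq:sep},
\[
 w(0,t)\le Ct^2-c|y'|^2+C\mathcal K^{1/4}|y'|t\le C\mathcal K^{1/2}t^2.
\]
The last two displays bound $v\circ\Phi=g+w$ near $0$. Away from $0$ it is
enough that $v\le C$.
\end{proof}

\subsection{The Hessian bound and the Schauder estimate}

We use the global Evans-Krylov theorem in the form due to Safonov \cite{Saf}.
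Let $\mathcal F$ be a compact family of positive definite matrices, and let
the functions $f_B$, $B\in\mathcal F$, be uniformly bounded in
$C^\alpha(\overline D)$. Suppose that $v\in C^2(\overline D)$ solves
\begin{equation}\label{eq:bellman}
 \inf_{B\in\mathcal F}\{\tr(BD^2v)-f_B(x)\}=0\quad\hbox{in }D,
\end{equation}
and that $\partial D$ and $v|_{\partial D}$ are of class $C^{2,\alpha}$. Then
$\|v\|_{C^{2,\gamma}(\overline D)}\le C$ for some $\gamma\in(0,\alpha)$. Both
$\gamma$ and $C$ depend only on $n$, $\alpha$, the ellipticity constants, the
diameter of $D$ and the norms just listed.

\begin{proof}[Proof of Theorem~\ref{thm:3}]
By Lemma~\ref{lem:quad} and \eqref{eq:transfer}, Proposition~\ref{prop:max}
applies with $B=C\mathcal K^{1/2}$ for every $\eps\in(0,1/4]$. Letting
$\eps\to0$ gives $D^2v\le C\mathcal K^{1/2}I$. Since $D^2v\ge-CI$, we conclude
that $\mathcal K\le C\mathcal K^{1/2}$. Hence $\mathcal K\le C$ and
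$cI\le W\le CI$.

For $B>0$ with $\det B=1$ we have $\tr(BW)\ge nf^{1/n}$, with equality at
$B=f^{1/n}W^{-1}$. So $v$ solves \eqref{eq:bellman} with
\[
 \mathcal F=\{B:\det B=1,\ C^{-1}I\le B\le CI\},\qquad
 f_B=\tr(BA(x,Dv))+nf^{1/n}.
\]
Therefore $\|v\|_{C^{2,\gamma}(\overline D)}\le C$.

To raise the exponent to $\alpha$, we return to \eqref{eq:diff}. Its
coefficients are now bounded in $C^\gamma$, and its right side has
$C^\gamma$ norm at most $C|\xi|^{\alpha-\gamma}$. For $\xi\perp e_n$ the
function $\delta_\xi w$ vanishes on $\{x_n=0\}$. The boundary Schauder estimate
\cite[Corollary 6.7]{GT} gives, on a fixed half-ball,
\begin{equation}\label{eq:schauder}
 \|\delta_\xi w\|_{C^{2,\gamma}}\le C|\xi|^{\alpha-\gamma}.
\end{equation}
In particular $|\delta_\xi^2D^2w|\le C|\xi|^\alpha$. Since $\alpha<1$, a
bounded function on an interval whose second differences of step $t$ are
$O(t^\alpha)$ belongs to $C^\alpha$. So $D^2w$ is $C^\alpha$ in $x'$. For $i<n$
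and any $j$, it follows that $w_{ij}=t^{-1}\delta_{te_i}w_j+O(t^\alpha)$. Using
\eqref{eq:schauder} again,
\[
 |\delta_{te_n}^2w_{ij}|
 \le Ct^{\gamma}\|\delta_{te_i}w\|_{C^{2,\gamma}}+Ct^\alpha\le Ct^\alpha.
\]
Thus $w_{ij}$ is $C^\alpha$ in $x_n$ as well. The equation
$\det\widehat W=f\circ\Phi$ then gives the same for $w_{nn}$, whose cofactor
is bounded below. This proves the estimate in a boundary collar of fixed
width.

On interior balls of fixed radius, \eqref{eq:diff} holds with $w=v$,
$\Phi=\mathrm{id}$ and $b=-A(x,Dv)$. The interior Schauder estimate gives
\eqref{eq:schauder} for all directions $\xi$, and hence a $C^\alpha$ bound for
$D^2v$. Together the two cases bound $\|u\|_{C^{2,\alpha}(\overline\Omega)}$.
\end{proof}

\end{document}
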